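\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathrm R}}
\def\WW{{\mathrm W}}
\def\Rc{{\mathrm {Rc}}}
\def\SS{{\mathrm S}}
\def\He{\mathrm {Hess}\,}
\def\tr{\mathrm {tr}\,}

\begin{document}

\title[The Weyl Tensor of Gradient Ricci Solitons]{A Short Proof of the Bochner-Weitzenb\"ock Formula for the Weyl Tensor of Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of the formula of X. Cao and H. Tran for the self-dual Weyl tensor of a four-dimensional gradient Ricci soliton. We evaluate the differentiated Bianchi identity on a single eigenform of that tensor, regarded as a unit quaternion. Two terms remain, and each is found in a few lines of matrix algebra. The proof uses neither the Ricci flow, nor the quadratic term in Hamilton's curvature equation, nor Berger's normal form.
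\end{abstract}
\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Singularities of the Ricci flow of R. Hamilton \cite{H82} are often modeled on gradient Ricci solitons (GRS). Such a soliton $(M,g,f,\lambda)$ consists of a Riemannian manifold, a smooth function $f$ and a constant $\lambda$ with
\begin{equation}\label{grs}
\Rc+\He f=\lambda g.
\end{equation}
When $f$ is constant, this is the Einstein condition.\\

Dimension four is the first in which the Ricci tensor does not determine the curvature, so one needs an equation for the Weyl tensor $\WW=\WW^++\WW^-$. For Einstein metrics, and more generally when $\WW^+$ is divergence free, A. Derdzi\'nski \cite{Derd83} computed $\Delta|\WW^+|^2$ (see also \cite[16.73]{besse}). X. Cao and H. Tran \cite[Theorem 1.1]{ct16} found the counterpart for solitons. It has since been used, for example, to classify shrinking solitons with half harmonic Weyl curvature \cite{www18}. Our purpose is to give a simpler proof of their result.

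\begin{theorem}[Cao-Tran]\label{main}
Every oriented four-dimensional GRS $(M,g,f,\lambda)$ satisfies
\begin{align*}
\Delta_f|\WW^+|^2&=2|\nabla\WW^+|^2+4\lambda|\WW^+|^2-36\det\WW^+-\langle\Rc\circ\Rc,\WW^+\rangle\\
&=2|\nabla\WW^+|^2+4\lambda|\WW^+|^2-36\det\WW^+-\langle\He f\circ\He f,\WW^+\rangle.
\end{align*}
\end{theorem}

\begin{remark}
The normalizations are those of \cite{ct16} and are recalled in Section 2. The statement is local, $\lambda$ may have any sign, and the orientation serves only to define $\WW^+$.
\end{remark}

The earlier proofs known to us all pass through an equation for the whole curvature or Weyl tensor. Cao and Tran take the evolution equation for $\WW$ of G. Catino and C. Mantegazza \cite{cm11}, transfer it to the soliton, and compute its components in the normal form of M. Berger \cite{berger61}. P. Wu \cite{wu17} avoids the flow and treats generalized quasi-Einstein metrics. He starts from Hamilton's quadratic curvature term, decomposes it as in \cite{cm11}, and again uses the normal form. A third route, indicated for the flow in the appendix of \cite{ct16}, is to rewrite the quadratic term as $\RR^2+\RR^{\#}$ and use its block form \cite{H86}. One then removes the scalar curvature and relates the off-diagonal block to $\Rc\circ\Rc$.

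In the proof below the quadratic term is never formed, so there is nothing to decompose. That term comes from expanding a commutator of covariant derivatives. We instead contract the unexpanded commutator with one eigenform of $\WW^+$. By symmetry only two of its entries survive, and each is the effect of an infinitesimal rotation on a diagonal $3\times3$ matrix. We assume only the Bianchi and Ricci identities, the standard decomposition of curvature, and the description of self-dual forms by quaternions.\\

The tools are classical, and the saving comes from the order in which they are used. Differentiating the Bianchi identity is the first step of \cite[Lemma 7.2]{H82}, and the soliton version of this step appears in the work of P. Petersen and W. Wylie \cite{pw10}. Letting curvature act as a derivation, in a basis of eigenforms, is a device of W. Poor \cite{poor80}; see also \cite{petersen}. The fact that self-dual and anti-self-dual forms commute plays a similar part in \cite{H86} and in Yang-Mills theory \cite{bl81}.\\

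Section 2 contains the conventions and background, and Section 3 the proof of Theorem \ref{main}.

\section{\textbf{Notation and Preliminaries}}

We write $\RR$, $\WW$, $\Rc$, $\SS$ for the Riemann, Weyl, Ricci and scalar curvatures. Components refer to an orthonormal basis, repeated indices are summed, and $\Rc_{jl}=\RR_{pjpl}$. We also set
\[
f_i=\nabla_if,\qquad h=\He f,\qquad \Delta_f=(\nabla_p-f_p)\nabla_p .
\]
The Ricci identity and the second Bianchi identity read
\begin{align}
[\nabla_i,\nabla_j]v_k&=\RR_{ijkl}v_l,\label{ricci}\\
\nabla_p\RR_{ijkl}&=\nabla_i\RR_{pjkl}-\nabla_j\RR_{pikl}.\label{bianchi}
\end{align}

Two-tensors are treated as matrices, so that $g$ is the identity and two-forms are the skew matrices. For matrices and for four-tensors we use the inner products
\[
\langle A,B\rangle=\tfrac14A_{ij}B_{ij},\qquad \langle T,U\rangle=\tfrac14T_{ijkl}U_{ijkl},
\]
and $|\nabla T|^2=\sum_p|\nabla_pT|^2$. A tensor $T$ with the symmetries of $\RR$ is a symmetric operator on two-forms:
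\[
(T\alpha)_{ij}=\tfrac12T_{ijkl}\alpha_{kl},\qquad
T(\alpha,\beta)=\langle T\alpha,\beta\rangle=\tfrac18T_{ijkl}\alpha_{ij}\beta_{kl}.
\]
For symmetric $A$ and $B$, the Kulkarni-Nomizu product
\[
(A\circ B)_{ijkl}=A_{ik}B_{jl}+A_{jl}B_{ik}-A_{il}B_{jk}-A_{jk}B_{il}
\]
is thus the operator $\alpha\mapsto A\alpha B+B\alpha A$.

Let $\gamma$ be a two-form. By (\ref{ricci}), the derivation $\frac12\gamma_{pi}[\nabla_p,\nabla_i]$ acts on vectors as the skew matrix $\RR\gamma$, and hence on two-forms as $[\RR\gamma,\,\cdot\,]$. For $\Omega_{pi}:=[\nabla_p,\nabla_i]\RR$ this gives
\begin{equation}\label{derivation}
\tfrac12\gamma_{pi}\,\Omega_{pi}(\alpha,\beta)=-\RR([\RR\gamma,\alpha],\beta)-\RR(\alpha,[\RR\gamma,\beta]).
\end{equation}

\subsection{Gradient Ricci Solitons}

Two familiar consequences of (\ref{grs}) are needed. The first is its trace, $\SS+\Delta f=4\lambda$. For the second, we contract (\ref{bianchi}) and apply (\ref{grs}) and (\ref{ricci}):
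\begin{equation}\label{div}
\nabla_p\RR_{pjkl}=\nabla_k\Rc_{lj}-\nabla_l\Rc_{kj}=-[\nabla_k,\nabla_l]f_j=f_p\RR_{pjkl}.
\end{equation}

\subsection{Four-Manifolds}

On an oriented four-manifold, the Hodge star gives a parallel orthogonal splitting $\Lambda_2=\Lambda_2^+\oplus\Lambda_2^-$ of the two-forms. We use two standard algebraic facts about it (cf. \cite{ahs78}, \cite[Chapter 1]{besse}).
\begin{enumerate}
\item The Weyl tensor preserves both summands, and its part $\WW^+$ on $\Lambda_2^+$ is traceless.
\item Each tangent space can be identified isometrically with the quaternions so that $\Lambda_2^+$ and $\Lambda_2^-$ are the left and the right multiplications by imaginary quaternions. In particular, elements of $\Lambda_2^+$ commute with elements of $\Lambda_2^-$.
\end{enumerate}

By (2), a unit form $\alpha\in\Lambda_2^+$ is an orthogonal matrix. So for symmetric $A$ and $B$,
\begin{equation}\label{products}
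\langle A\alpha,B\alpha\rangle=\tfrac14\tr(AB),\qquad
\langle A\alpha,\alpha B\rangle=\tfrac12(A\circ B)(\alpha,\alpha).
\end{equation}
The second identity holds because its left side equals $\langle A\alpha B,\alpha\rangle$, and the skew part of $A\alpha B$ is $\frac12(A\circ B)\alpha$. Taking $B=g$ gives $(A\circ g)(\alpha,\alpha)=\frac12\tr A$. Hence, if $\pi$ is the projection onto $\Lambda_2^+$, the decomposition
\begin{equation}\label{decomp}
\RR=\WW+\tfrac12\Rc\circ g-\tfrac{\SS}{12}\,g\circ g
\end{equation}
yields
\begin{equation}\label{block}
\pi\RR\pi=\WW^++\tfrac{\SS}{12}\pi .
\end{equation}

Now fix a point, and let $I,J,K$ be an orthonormal basis of $\Lambda_2^+$ there, consisting of eigenforms of $\WW^+$ with eigenvalues $a,b,c$. Thus $a+b+c=0$ and $\det\WW^+=abc$. By (2), after changing the sign of $K$ if necessary,
\begin{equation}\label{quat}
IJ=-JI=K,\qquad JK=-KJ=I,\qquad KI=-IK=J.
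\end{equation}
These forms are never differentiated, so multiple eigenvalues cause no difficulty. Since $\WW^+=\frac12(a\,I\otimes I+b\,J\otimes J+c\,K\otimes K)$, we have
\begin{equation}\label{pairing}
\langle T,\WW^+\rangle=a\,T(I,I)+b\,T(J,J)+c\,T(K,K).
\end{equation}
In particular, $\langle A\circ g,\WW^+\rangle=0$ for every symmetric $A$.

\section{\textbf{The Bochner-Weitzenb\"ock Formula}}

In view of (\ref{pairing}), it suffices to compute one diagonal entry of $\Delta_f\RR$.

\begin{lemma}\label{entry}
Let $(M,g,f,\lambda)$ be an oriented four-dimensional GRS. With the notation above,
\begin{equation}\label{entryeq}
(\Delta_f\RR)(I,I)=2\lambda a-2a^2-4bc+\tfrac12(h\circ\Rc)(I,I)+\kappa,
\end{equation}
where $\kappa=\frac14\tr(h\,\Rc)-\frac1{12}\SS\Delta f$ does not depend on $I$.
\end{lemma}

\begin{proof}
Commuting derivatives and using (\ref{div}), we get
\begin{equation}\label{commute}
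(\nabla_p-f_p)\nabla_i\RR_{pjkl}=[\nabla_p,\nabla_i]\RR_{pjkl}+h_{pi}\RR_{pjkl}.
\end{equation}
Apply $\nabla_p-f_p$ to (\ref{bianchi}), and then contract with $\frac18I_{ij}I_{kl}$. The two terms on the right of (\ref{bianchi}) contribute equally, so (\ref{commute}) gives
\begin{equation}\label{twoterms}
(\Delta_f\RR)(I,I)=\tfrac12I_{ij}(\Omega_{pi}I)_{pj}+2\langle hI,\RR I\rangle .
\end{equation}

{\bf The first term.} Complete $I,J,K$ by an orthonormal basis of $\Lambda_2^-$, and expand $\Omega_{pi}I=\sum_\beta\Omega_{pi}(I,\beta)\beta$ in the resulting basis. The first term becomes
\[
-\tfrac12\sum_\beta(\beta I)_{pi}\,\Omega_{pi}(I,\beta).
\]
If $\beta$ commutes with $I$, then $\beta I$ is symmetric, and the summand vanishes because $\Omega_{pi}=-\Omega_{ip}$. Only $\beta=J$ and $\beta=K$ remain, and they give
\[
\tfrac12K_{pi}\,\Omega_{pi}(I,J)-\tfrac12J_{pi}\,\Omega_{pi}(I,K).
\]
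By (\ref{block}), the self-dual parts of $\RR K$ and $\RR J$ are $(c+\frac{\SS}{12})K$ and $(b+\frac{\SS}{12})J$. Their anti-self-dual parts commute with $I,J,K$. Therefore (\ref{derivation}) and (\ref{quat}) yield
\begin{align*}
\tfrac12K_{pi}\,\Omega_{pi}(I,J)&=2(c+\tfrac{\SS}{12})\big(\RR(I,I)-\RR(J,J)\big)=2(c+\tfrac{\SS}{12})(a-b),\\
-\tfrac12J_{pi}\,\Omega_{pi}(I,K)&=2(b+\tfrac{\SS}{12})\big(\RR(I,I)-\RR(K,K)\big)=2(b+\tfrac{\SS}{12})(a-c).
\end{align*}
Adding these and using $b+c=-a$, we obtain
\begin{equation}\label{first}
\tfrac12I_{ij}(\Omega_{pi}I)_{pj}=\tfrac{\SS}{2}\,a-2a^2-4bc .
\end{equation}

{\bf The second term.} By (\ref{decomp}), $\RR I=(a-\frac{\SS}{6})I+\frac12(\Rc\,I+I\,\Rc)$. So (\ref{products}) gives
\begin{equation}\label{second}
2\langle hI,\RR I\rangle=\tfrac{\Delta f}{2}\big(a-\tfrac{\SS}{6}\big)+\tfrac14\tr(h\,\Rc)+\tfrac12(h\circ\Rc)(I,I).
\end{equation}
Since $\SS+\Delta f=4\lambda$, the sum of (\ref{first}) and (\ref{second}) is (\ref{entryeq}).
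\end{proof}

\begin{proof}{\bf (Theorem \ref{main})}
As $\pi$ is parallel and $\WW^+$ is traceless, (\ref{block}) shows that $\langle\Delta_f\WW^+,\WW^+\rangle=\langle\Delta_f\RR,\WW^+\rangle$. Hence
\[
\Delta_f|\WW^+|^2=2|\nabla\WW^+|^2+2\langle\Delta_f\RR,\WW^+\rangle .
\]
The relations (\ref{quat}) are cyclic, so Lemma \ref{entry} applies equally to $J$ and $K$. We insert the three entries in (\ref{pairing}). Because $a+b+c=0$, the term $\kappa$ drops out and $a^3+b^3+c^3=3abc$. Thus
\begin{align*}
\langle\Delta_f\RR,\WW^+\rangle
&=2\lambda|\WW^+|^2-2(a^3+b^3+c^3)-12abc+\tfrac12\langle h\circ\Rc,\WW^+\rangle\\
&=2\lambda|\WW^+|^2-18\det\WW^++\tfrac12\langle h\circ\Rc,\WW^+\rangle .
\end{align*}
Finally, $h+\Rc=\lambda g$ and $\langle A\circ g,\WW^+\rangle=0$ imply
\[
\langle h\circ\Rc,\WW^+\rangle=-\langle\Rc\circ\Rc,\WW^+\rangle=-\langle h\circ h,\WW^+\rangle,
\]
which proves both forms of the formula.
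\end{proof}

\begin{remark}
The same argument applies to any smooth function $f$ on any oriented Riemannian four-manifold. Put $B=\Rc+h$. Then $\SS+\Delta f=\tr B$, the last expression in (\ref{div}) gains the term $\nabla_kB_{lj}-\nabla_lB_{kj}$, and (\ref{first}) and (\ref{second}) are unchanged. Consequently,
\begin{align*}
\Delta_f|\WW^+|^2={}&2|\nabla\WW^+|^2+(\tr B)|\WW^+|^2-36\det\WW^+\\
&+\langle h\circ\Rc,\WW^+\rangle+2\WW^+_{ijkl}\nabla_i\nabla_kB_{jl}.
\end{align*}
The last term vanishes when $B$ is a multiple of $g$. So Theorem \ref{main} remains true when $\lambda$ is a function, as was shown in \cite{wu17}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ahs78}
M.~F. Atiyah, N.~J. Hitchin, and I.~M. Singer.
\newblock Self-duality in four-dimensional {R}iemannian geometry.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 362(1711):425--461, 1978.

\bibitem{berger61}
Marcel Berger.
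\newblock Sur quelques vari\'et\'es d'{E}instein compactes.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 53:89--95, 1961.

\bibitem{besse}
Arthur~L. Besse.
\newblock {\em Einstein manifolds}.
\newblock Springer-Verlag, Berlin, 1987.

\bibitem{bl81}
Jean-Pierre Bourguignon and H.~Blaine Lawson, Jr.
\newblock Stability and isolation phenomena for {Y}ang-{M}ills fields.
\newblock {\em Comm. Math. Phys.}, 79(2):189--230, 1981.

\bibitem{ct16}
Xiaodong Cao and Hung Tran.
\newblock The {W}eyl tensor of gradient {R}icci solitons.
\newblock {\em Geom. Topol.}, 20(1):389--436, 2016.
\newblock References in the text are to the preprint, arXiv:1311.0846.

\bibitem{cm11}
Giovanni Catino and Carlo Mantegazza.
\newblock The evolution of the {W}eyl tensor under the {R}icci flow.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 61(4):1407--1435, 2011.

\bibitem{Derd83}
Andrzej Derdzi{\'n}ski.
\newblock Self-dual {K}\"ahler manifolds and {E}instein manifolds of dimension four.
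\newblock {\em Compositio Math.}, 49(3):405--433, 1983.

\bibitem{H82}
Richard~S. Hamilton.
\newblock Three-manifolds with positive {R}icci curvature.
\newblock {\em J. Differential Geom.}, 17(2):255--306, 1982.

\bibitem{H86}
Richard~S. Hamilton.
\newblock Four-manifolds with positive curvature operator.
\newblock {\em J. Differential Geom.}, 24(2):153--179, 1986.

\bibitem{petersen}
Peter Petersen.
\newblock Demystifying the {W}eitzenb\"ock curvature operator.
\newblock Notes, University of California, Los Angeles.

\bibitem{pw10}
Peter Petersen and William Wylie.
\newblock On the classification of gradient {R}icci solitons.
\newblock {\em Geom. Topol.}, 14(4):2277--2300, 2010.

\bibitem{poor80}
W.~A. Poor.
\newblock A holonomy proof of the positive curvature operator theorem.
\newblock {\em Proc. Amer. Math. Soc.}, 79(3):454--456, 1980.

\bibitem{www18}
Jia-Yong Wu, Peng Wu, and William Wylie.
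\newblock Gradient shrinking {R}icci solitons of half harmonic {W}eyl curvature.
\newblock {\em Calc. Var. Partial Differential Equations}, 57(5):Paper No.~141, 2018.

\bibitem{wu17}
Peng Wu.
\newblock A {W}eitzenb\"ock formula for canonical metrics on four-manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 369:1079--1096, 2017.
\newblock References in the text are to the preprint, arXiv:1410.7260.

\end{thebibliography}

\end{document}
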